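# Almost polynomial growth for representations of Lie algebras and for Leibniz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in characteristic zero, all varieties of representations of Lie algebras whose codimensions have almost polynomial growth. They are generated by four representations of solvable algebras and by the nontrivial finite dimensional simple modules of $\mathfrak{sl}_2$. From this we deduce the corresponding classification for Leibniz algebras, where there are exactly nine such varieties.

The identities of an algebraic system are measured by its sequence of codimensions. For associative algebras, Kemer [K] showed that this sequence is polynomially bounded unless the variety contains the Grassmann algebra or the triangular $2\times2$ matrices. We find the complete list of such obstructions for representations of Lie algebras and for Leibniz algebras. No solvability or finiteness condition is imposed.

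Several cases were known. Mishchenko characterized the Lie varieties of polynomial growth [M1] and proved that there are exactly four solvable ones of almost polynomial growth. The variety generated by $\mathfrak{sl}_2$ is a fifth example, see [M2]. Mishchenko and Cherevatenko [MC] extended the characterization to Leibniz algebras, and Mishchenko and Shishkina [MS] obtained a classification under the additional identity $x(y(zt))=0$. For representations, criteria and examples were given by da Silva Macêdo and Koshlukov [MK].

Fix a field $k$ of characteristic zero. A *representation* $(G,M)$ consists of a Lie algebra $G$ and a $G$-module $M$, both of arbitrary dimension. Its *identities* are the associative polynomials which annihilate $M$ whenever elements of $G$ are substituted for the variables. These are the weak identities of Razmyslov [R]. A *variety* $\mathcal P$ is the class of representations satisfying a given set of identities. Its *codimension* $c_n(\mathcal P)$ is the dimension of the space of multilinear polynomials in $x_1,\dots,x_n$ modulo the identities of $\mathcal P$.

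A variety has *polynomial growth* if $c_n$ is polynomially bounded. It has *almost polynomial growth* if this fails for the variety but holds for all its proper subvarieties. The same terms are used for varieties of algebras. We shall answer two questions:

- Which varieties of representations have almost polynomial growth?
- Which varieties of Leibniz algebras have almost polynomial growth?

## 1. Polynomial growth is decided by a list of forbidden representations

Consider the following representations.

- $T$: the upper triangular $2\times2$ matrices acting on $k^2$.
- $E$: the infinite dimensional Grassmann algebra with $1$, with the commutator as bracket, acting on itself by left multiplication.
- $H$: the span of $1,\ t,\ d/dt$ acting on $k[t]$.
- $B$: the span of $t,\ t\,d/dt$ acting on $k[t]$.
- $S_m$, for $m\ge2$: the simple $m$-dimensional module of $\mathfrak{sl}_2$.

**Theorem 1.** *Let $\mathcal P$ be a variety of representations.*

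(a) *$\mathcal P$ has polynomial growth if and only if it contains none of $T,E,H,B,S_2,S_3,\dots$.*

(b) *$\mathcal P$ has almost polynomial growth if and only if it is generated by one of these representations. The varieties so obtained are pairwise distinct.*

(c) *If $\mathcal P$ does not have polynomial growth, then $\liminf c_n(\mathcal P)^{1/n}\ge2$.*

*Comments.* (i) The representations $T$ and $E$ come from Kemer's two algebras. In contrast to the associative case, the full list is infinite.

(ii) The Lie algebras occurring in $\mathcal P$ are not assumed to satisfy a Lie identity. The main point of the proof is that omitting the list forces an identity
$$[x_1,y_1]\cdots[x_N,y_N]=0. \tag{1}$$
For this we use Zelmanov's theorem [Z]: *in characteristic zero, a Lie algebra satisfying $(\operatorname{ad}x)^n=0$ is nilpotent, of class bounded in terms of $n$.*

## 2. Leibniz algebras have nine varieties of almost polynomial growth

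A (left) Leibniz algebra is an algebra satisfying $x(yz)=(xy)z+y(xz)$. A representation $\Pi=(G,M)$ gives two Leibniz algebras on the space $G\oplus M$:
$$\Pi^+:\ (g+v)(g'+v')=[g,g']+gv'-g'v,$$
$$\Pi^0:\ (g+v)(g'+v')=[g,g']+gv'.$$
The first is the usual semidirect product and is a Lie algebra.

**Theorem 2.** *A variety of Leibniz algebras has polynomial growth if and only if it contains none of*
$$\mathfrak{sl}_2,\quad T^+,\ E^+,\ H^+,\ B^+,\quad T^0,\ E^0,\ H^0,\ B^0 .$$
*These algebras generate nine distinct varieties, which are precisely the Leibniz varieties of almost polynomial growth.*

The first five are the Lie varieties mentioned above. Of the infinite series $S_m$ only $\mathfrak{sl}_2$ survives, because it is a subalgebra of both $S_m^+$ and $S_m^0$.

## 3. Proof of Theorem 1

Until the end of the proof of polynomial growth, $\mathcal P$ contains no representation from the list, and all representations considered lie in $\mathcal P$.

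Identities are equivalent to multilinear ones, so they persist under tensoring with a commutative algebra. Neither the hypothesis nor the codimensions change under field extension. We may therefore work over any uncountable algebraically closed extension $K$ of $k$. Over such a field the Nullstellensatz holds for countably generated algebras.

We write $G'=[G,G]$. A subspace $Y\subset G$ *acts nilpotently* if $Y^rM=0$ for some $r$. Given $e\in G$, we denote by $G_\lambda$ and $M_\mu$ the eigenspaces of $\operatorname{ad}e$ and of $e$. Note that $G_0$ preserves every space $G_{\lambda_s}\cdots G_{\lambda_1}M_\mu$. The letter $n$ in Lemmas 2, 3 and 5 denotes one sufficiently large constant depending only on $\mathcal P$.

**Weights.** Let $\mathfrak a$ be a finite dimensional abelian Lie algebra. Form the universal representation in $\mathcal P$ whose Lie algebra is generated by $\mathfrak a,y_1,\dots,y_s$ and whose module is generated by a vector $v$. Let $Q_s(\mathfrak a)$ be the part of the module which is linear in each $y_i$.

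The substitutions $y_i\mapsto[a,y_i]$ and $v\mapsto av$, for $a\in\mathfrak a$, make $Q_s(\mathfrak a)$ a module over the polynomial functions on $(\mathfrak a^*)^{s+1}$. It is generated by the $s!$ vectors $y_{\sigma(1)}\cdots y_{\sigma(s)}v$. Its fibre at a point is obtained by requiring $y_1,\dots,y_s,v$ to be weight vectors with the weights given by that point. The Nullstellensatz yields:

**(F)** *A polynomial vanishing at all points with nonzero fibre acts nilpotently on $Q_s(\mathfrak a)$.*

**Lemma 1.** *If $y_1,\dots,y_s,v$ are weight vectors for $\mathfrak a$ and $y_s\cdots y_1v\ne0$, then their weights span a space of dimension at most one.*

*Proof.* Let $s=1$, and suppose that $v$ and $y_1v$ have independent weights. In the universal module with these weights, factor out the terms of degree $\ge2$ in $y_1$. On the resulting plane the Lie algebra acts as $T$, which is excluded.

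In general, list the weights of $v,\ y_1v,\ y_2y_1v,\dots$. It remains to compare two nonzero terms $\alpha,\beta$ separated only by zeros. Absorbing the factors of weight zero, we find $u,u'\in G$ and $w\in M$, of weights $-\alpha,\beta,\alpha$, with $u'uw\neq0$. Then $[u',u]w\ne0$ or $u'w\ne0$. In either case $\alpha$ and $\beta$ are proportional, by the case $s=1$. ∎

**Lemma 2.** *Let $h\in G_0$, $u\in G_\lambda$ and $v\in M_\mu$, with $\mu\ne0$. If $\lambda=0$ or $hv=0$, then $((\operatorname{ad}h)^nu)v=0$.*

*Proof.* Let $\mathfrak a$ have basis $e,h$, and write $(\xi,\eta)$ for a point of $(\mathfrak a^*)^2$. By Lemma 1 and (F), the polynomial $(\xi(h)\eta(e)-\xi(e)\eta(h))^n$ annihilates $Q_1(\mathfrak a)$. Apply this to $uv$, where $\xi(e)=\lambda$ and $\eta(e)=\mu$. ∎

**Solvable algebras.** Put $s_r=\sum_\sigma\operatorname{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(r)}$.

**Lemma 3.** *The polynomial $s_{2n}$ is an identity of $\mathcal P$.*

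*Proof.* Some multilinear identity of $\mathcal P$ is nonzero at homogeneous elements of $E$. Replace each variable that takes an even value by a commutator of two new variables. The resulting identity $\sum\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(r)}$ is nonzero at distinct generators of $E$, so $\sum\operatorname{sgn}(\sigma)\alpha_\sigma\ne0$. Alternating it gives $s_r$, and hence all higher standard polynomials. ∎

We use this as follows. Let $\theta_i,\theta_j'$ be distinct generators of $E$, and let $E_0$ be the even part of $E$. For $x_i,y_j\in G$, with $1\le i,j\le r$, consider the operators $X=\sum\theta_ix_i$ and $Y=\sum\theta_j'y_j$ on $M\otimes E$. The squares $X^2$, $Y^2$ and $(X+Y)^2$ are given by elements of $G'\otimes E_0$. Their $n$th powers vanish by Lemma 3, and
$$(X+Y)^2-X^2-Y^2=\sum\theta_i\theta'_j[x_i,y_j]. \tag{2}$$
On a module where the $[x_i,y_j]$ commute, the $r$th power of (2) is $\pm r!\,\det([x_i,y_j])\prod\theta_i\theta_i'$.

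The next lemma is the familiar long row or long column argument, also used in [Z].

**Lemma 4.** *Let $\beta$ be a bilinear map into a commutative algebra. Suppose that all $r\times r$ matrices $(\beta(x_i,y_j))$ have permanent and determinant zero. Then every product of $r^2$ values of $\beta$ is zero.*

*Proof.* Put $N=r^2$. The elements $\sum\alpha_\sigma\sigma\in K[\mathfrak S_N]$ for which $\sum\alpha_\sigma\prod_i\beta(x_i,y_{\sigma(i)})$ vanishes identically form a two-sided ideal. It contains the symmetrizer and the antisymmetrizer of $\mathfrak S_r$. Every Young diagram with $N$ boxes has a row or a column of length at least $r$. So the ideal annihilates no simple module, and it contains $1$. ∎

**Lemma 5.** (a) *If $u$ lies in an abelian ideal of the subalgebra generated by $x$ and $u$, then $[x,u]^nM=0$. In particular $y^nM=0$ for $y\in G_\lambda$, $\lambda\neq0$.*

(b) *If $G$ is solvable, then $G'$ acts nilpotently, with index bounded in terms of the derived length.*

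*Proof.* (a) Let $L=Kx\oplus K[\xi]u$, where $K[\xi]u$ is an abelian ideal on which $x$ acts as $\xi$. Let $P\subset U(L)$ be the polynomial ring generated by this ideal. Let $I\subset U(L)$ be the ideal generated by the values of the identities of $\mathcal P$. We must show that $I$ contains a power of $\xi u$.

Otherwise $I\cap P$ has a zero $\chi$ with $\chi(\xi u)\ne0$. Regard $\chi$ as a linear form on $K[\xi]$. The endomorphisms $x\mapsto x$, $u\mapsto pu$, for $p\in K[\xi]$, preserve $I$. So all forms $\chi_p:q\mapsto\chi(pq)$ are zeros of $I\cap P$. They form a vector space whose common kernel is an ideal $(g)$ not containing $\xi$. Any form vanishing on $(g)$ agrees with some $\chi_p$ on a given finite dimensional subspace, and hence is also a zero of $I\cap P$.

Now $g$ is divisible by $\xi-\lambda$ for some $\lambda\ne0$, or by $\xi^2$. Define a homomorphism $\rho$ from $U(L)$ to the Weyl algebra by $u\mapsto t$ and by $x\mapsto\lambda t\,d/dt$ or $x\mapsto d/dt$, respectively. Evaluating $\rho|_P$ at any value of $t$ gives a form vanishing on $(g)$. Therefore $\rho(I\cap P)=0$.

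Let $w=\sum_{i\le d}p_ix^i\in I$, with $p_i\in P$. The derivation of $L$ which sends $x$ to $u$ and kills $K[\xi]u$ preserves $I$. Applying it $d$ times gives $p_du^d\in I\cap P$. Thus $u^dw-p_du^dx^d$ lies in $I$ and has smaller degree in $x$. The Weyl algebra is a domain, so induction on $d$ gives $\rho(w)=0$. Hence $B$ or $H$ belongs to $\mathcal P$, a contradiction.

(b) First let $G'$ be abelian. Consider the bracket $G\times G'\to G'$, whose values are commuting operators. Its large permanents vanish, by linearizing (a). Its large determinants vanish, because (2) is a combination of three commuting nilpotent operators. By Lemma 4 the ideal $[G,G']$ acts nilpotently.

On the factors of the filtration of $M$ by powers of this ideal, the acting Lie algebra has class at most two. There the same argument applies to the bracket $G\times G\to G'$. This proves (b) for metabelian $G$.

In general $G''$ acts nilpotently, by induction on the derived length. The metabelian case then applies to the factors $(G'')^jM/(G'')^{j+1}M$. ∎

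We record an elementary consequence of polarization.

**(N)** *Suppose that $(G')^bM=0$. Let $Y_1,\dots,Y_r\subset G$ be subspaces whose elements satisfy $y^nM=0$. Then $(Y_1+\dots+Y_r)^{bnr}M=0$.*

Indeed, on each factor $(G')^jM/(G')^{j+1}M$ the operators commute, so each $Y_i^n$ vanishes there.

**Lemma 6.** *There is a constant $b$ such that $(G_0')^bM_\mu=0$ whenever $\mu\ne0$.*

*Proof.* By Lemma 2 the image of $G_0$ in $\operatorname{End}M_\mu$ satisfies $(\operatorname{ad}h)^n=0$. Apply Zelmanov's theorem and Lemma 5(b). ∎

**Finitely many weights.** The next lemma is obtained by letting the weight of the vector tend to infinity.

**Lemma 7.** *For every finite $\Lambda\subset K\setminus\{0\}$ there are an integer $m$ and a finite set $\Sigma\subset K$ such that, in every representation,*
$$G_{\lambda_m}\cdots G_{\lambda_1}M_\nu=0\qquad\text{for }\lambda_i\in\Lambda,\ \nu\notin\Sigma .$$

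*Proof.* Put $m=bn|\Lambda|$ and fix $\lambda_1,\dots,\lambda_m\in\Lambda$. Take the universal representation over $K[\tau]$ generated by $e,y_1,\dots,y_m$ and $v$, subject to
$$[e,y_i]=\tau\lambda_iy_i,\qquad ev=v .$$
Impose also the operator relations $y^n=0$ for all linear combinations $y$ of generators $y_i$ having the same $\lambda_i$. The part of the module which is linear in each $y_i$ is a finitely generated $K[\tau]$-module.

At $\tau=0$ the element $e$ is central and acts as the identity. So this fibre vanishes, by Lemma 6 and (N). Hence all but finitely many fibres vanish.

Now let $y_i\in G_{\lambda_i}$ and $v\in M_\nu$, with $\nu\neq0$, in an arbitrary representation. Replace $e$ by $e/\nu$. Then all the relations hold with $\tau=1/\nu$, by Lemma 5(a). ∎

**Lemma 8.** *Let $G$ have countable dimension and be generated by $G_{-1},G_0,G_1$. Let $M$ be a simple module on which $e$ is diagonalizable. Then $G_{\pm1}M=0$.*

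*Proof.* Suppose not, and let $J\subset U(G)$ be the ideal generated by $G_{\pm1}$. Since $JM=M$ and $M$ is simple, no power of $J$ kills a nonzero vector. By Lemma 7, $M$ has only finitely many weights. They lie in one coset of $\mathbb Z$, and there are at least two. Replacing $e$ by $-e$ if necessary, we may assume that the highest weight $\mu$ is nonzero.

By the Poincaré–Birkhoff–Witt theorem, $M_\mu$ is a simple $G_0$-module. By Lemma 6 it is killed by $G_0'$, so it is a line $Kv$. Let $\psi$ be its character and put $\mathfrak n=\ker\psi$. Then $G_0=Ke\oplus\mathfrak n$.

The space $M_{\mu-1}=G_{-1}v$ is nonzero. By Lemma 2 it is killed by $h^n$ for every $h\in\mathfrak n$. Thus the image of $\mathfrak n$ in its endomorphisms satisfies an Engel identity. Zelmanov's theorem, Lemma 5(b) and (N) show that $\mathfrak n$ acts nilpotently on $M_{\mu-1}$. Choose $y^-\in G_{-1}$ with
$$y^-v\ne0,\qquad \mathfrak n\,y^-v=0 .$$
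By simplicity there is $y^+\in G_1$ with $y^+y^-v\ne0$, that is, $\psi([y^+,y^-])\ne0$.

Let $P^\pm$ be the $G_0$-module generated by $y^\pm$, and put $R^\pm=[\mathfrak n,P^\pm]$. Then $P^\pm=Ky^\pm+R^\pm$ and $R^-v=0$. It follows that $[P^+,R^-]\subset\mathfrak n$. Since $\psi$ kills $G_0'$, the Jacobi identity also gives $[R^+,P^-]\subset\mathfrak n$.

Let $\mathfrak s$ be the subalgebra generated by $P^-,G_0,P^+$. Its positive and negative parts are generated by $P^+$ and $P^-$. In particular $\mathfrak s_{\pm2}=[R^\pm,P^\pm]$, whence $[P^\mp,\mathfrak s_{\pm2}]\subset R^\pm$. These inclusions show that
$$\mathfrak r=R^-\oplus\mathfrak n\oplus R^+\oplus\bigoplus_{|i|\ge2}\mathfrak s_i$$
is an ideal of $\mathfrak s$. The quotient is spanned by $y^-,e,y^+$ and is isomorphic to $\mathfrak{sl}_2$.

The simple highest weight module of $\mathfrak s$ with character $\psi$ is unique. It is therefore pulled back from $\mathfrak s/\mathfrak r$. It is also a quotient of $U(\mathfrak s)v$, so it lies in $\mathcal P$. It is finite dimensional because $y^-$ acts nilpotently, and nontrivial because $\mu\ne0$. Thus some $S_m$ belongs to $\mathcal P$, a contradiction. ∎

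**Lemma 9.** *For $\lambda,\mu\ne0$, the space $[G_\lambda,G_{-\lambda}]$ acts nilpotently on $M_\mu$.*

*Proof.* Let $a\in G_\lambda$, $a'\in G_{-\lambda}$ and $h\in G_0$ satisfy one of the operator relations
$$h=[a,a']\qquad\text{or}\qquad(a+h+a')^n=0. \tag{3}$$
We claim that $h^rM_\mu=0$, with $r$ depending only on $\lambda$ and $\mu$.

Rescale $e$ so that $\lambda=1$. Let $A$ be the associative algebra generated by $e,h,a,a'$ subject to the identities of $\mathcal P$, the weight relations, and the chosen relation (3). It is graded by $\operatorname{ad}e$. It suffices to show that $h$ is nilpotent in $C=A_0/(e-\mu)A_0$.

Suppose that $h-\gamma$ is not left invertible in $C$ for some $\gamma\ne0$. Then $A$ has a simple module generated by a vector $v$ with $ev=\mu v$ and $hv=\gamma v$. By Lemma 8, $a$ and $a'$ act as zero on it. This contradicts (3).

So every $h-\gamma$ with $\gamma\neq0$ has a left inverse. Following Amitsur [A], we note that these uncountably many inverses are linearly dependent, since $C$ has countable dimension. Clearing denominators on the right shows that $h$ is algebraic. By left invertibility its minimal polynomial has no nonzero root. This proves the claim.

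Now consider the bracket $G_\lambda\times G_{-\lambda}\to G_0$, acting on a factor $(G_0')^jM_\mu/(G_0')^{j+1}M_\mu$. Its values commute. Linearizing the first case of the claim shows that its large permanents vanish.

For the determinants, take $x_i\in G_\lambda$ and $y_j\in G_{-\lambda}$ in (2). Apply the second case of the claim to $(G\otimes E_0,M\otimes E)$, with $2\lambda$ in place of $\lambda$, with $a=X^2$ and $a'=Y^2$, and with $h$ given by (2). Thus the large determinants vanish too. Lemmas 4 and 6 finish the proof. ∎

**Lemma 10.** *For finite $\Lambda\subset K\setminus\{0\}$, the space $Y=\sum_{\lambda\in\Lambda}G_\lambda$ acts nilpotently on $\bigoplus_\nu M_\nu$.*

*Proof.* Factor out the vectors killed by $Y^m$, with $m$ as in Lemma 7. The quotient $\overline M$ has finitely many weights, and it suffices to treat it. Let $L$ be the Lie algebra generated by $Y$. Its part $L_0$ lies in the finite sum of the ideals $[G_\lambda,G_{-\lambda}]$ of $G_0$, for $\lambda\in\Lambda$. So $L_0$ acts nilpotently on $\overline M_\mu$ for $\mu\ne0$.

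Make $(K,+)$ a totally ordered group. List the nonzero weights $\mu_1,\dots,\mu_r$ of $\overline M$ by decreasing absolute value. Let $\mathcal A$ be the span of the operators $w\pi_\nu$, where $\pi_\nu$ is a weight projection and $w$ is a nonempty word in homogeneous elements of $L$. Each such operator visits a sequence of weights, endpoints included. Let $I_j$ be the ideal spanned by those which visit one of $\mu_1,\dots,\mu_j$. Then $I_0=0$. Also $I_r=\mathcal A$, because $L$ is generated in nonzero weights.

Suppose that $\mu_j>0$; the other case is symmetric. By the Poincaré–Birkhoff–Witt theorem, a nonempty word leading from $\mu_j$ to $\mu_j$ is a combination of nonempty words in $L_0$ and of words whose rightmost letter has positive weight. The latter lie in $I_{j-1}$. Hence every word visiting $\mu_j$ sufficiently often lies in $I_{j-1}$. So each $I_j/I_{j-1}$ is nilpotent, and therefore $\mathcal A$ is nilpotent. ∎

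**Arbitrary weights.** We next remove the dependence on $\Lambda$.

**Lemma 11.** *There is a constant $c$ such that $G_{\lambda_c}\cdots G_{\lambda_1}M_\nu=0$ for all $\nu$ and all nonzero $\lambda_i$.*

*Proof.* Suppose not. For a sequence $\sigma=(\lambda_1,\dots,\lambda_j)$ write $M(\sigma)=G_{\lambda_j}\cdots G_{\lambda_1}M_\nu$. Call an infinite sequence of nonzero weights *admissible* if $M(\sigma)\ne0$ for all its initial segments $\sigma$. Call these segments admissible as well. An ultraproduct of counterexamples gives, over a larger field $K$, fixed $G,M,e,\nu$ possessing an infinite admissible sequence. We proceed in three steps.

First, blocks can be shortened. Let $q$ be the index in Lemma 5(b) for metabelian algebras. Consider the universal representation generated by $e$, by elements $y_1,\dots,y_q$ of given nonzero weights, and by a weight vector $w$. Let $L$ be generated by the $y_i$. The algebra $(Ke+L)/L'$ is metabelian, and its derived algebra contains the $y_i$. Hence
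$$y_q\cdots y_1w\in L'\,U(L)w .$$
Taking the multilinear part expresses this vector through products of fewer than $q$ Lie monomials. Factors of weight zero can be absorbed.

By iteration, for every finite sequence $\rho$ of nonzero weights we get $M(\sigma\rho)\subset\sum M(\sigma\tau)$. Here $\tau$ runs through finitely many sequences of nonzero weights, of length less than $q$ and with the same sum as $\rho$. If $\sigma\rho$ is admissible, then so is one of the $\sigma\tau$, since one of them works for arbitrarily long pieces of the same tail.

Second, every admissible $\sigma$ has an admissible extension $\sigma'$ such that $\sigma'\lambda$ is admissible for infinitely many $\lambda$. Otherwise there would be only finitely many admissible $\sigma\tau$ with $\tau$ of length less than $q$. By the first step, the partial sums of an infinite admissible extension of $\sigma$ would take only finitely many values. The same would hold for its entries, contradicting Lemma 10.

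Third, Lemma 7 for $\Lambda=\{1\}$ shows that $G_1^sM_\nu=0$ in every representation, where $s=m+|\Sigma|$. So the fibre of $Q_s(Ke)$ at $(1,\dots,1,\nu)$ vanishes. Consequently there is a nonzero polynomial $p$ such that
$$M(\omega_1,\dots,\omega_s)=0\quad\text{whenever}\quad p(\omega_1,\dots,\omega_s)\ne0. \tag{4}$$

We construct an admissible sequence $(\lambda_i)$ with marked positions $i_1<\dots<i_s$. Let $\Omega_j$ be the finite set of numbers obtained by adding to $\lambda_{i_j}$ the sum of any subfamily of the earlier entries. We require that $p(\omega_1,\dots,\omega_j,\cdot,\dots,\cdot)$ be a nonzero polynomial for all $\omega_1\in\Omega_1,\dots,\omega_j\in\Omega_j$. Once the earlier entries are fixed, this excludes only finitely many values of $\lambda_{i_j}$. So the construction is possible by the second step.

In a product $y_{i_s}\cdots y_1v$ with these weights, commute all unmarked letters to the left. In each resulting term, the $s$ factors next to $v$ have weights in $\Omega_1,\dots,\Omega_s$, in this order. Every term vanishes by (4). This contradicts admissibility. ∎

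**Lemma 12.** *The variety $\mathcal P$ satisfies an identity of the form* (1).

*Proof.* By Lemma 11 and (F), for every $\ell$ there is $m(\ell)$ with the following property:

$(*)$ For any $e\in G$, a product of at most $\ell$ elements of $G$ acts as zero if $c$ of its factors lie in $(\operatorname{ad}e)^{m(\ell)}G$.

We first remove the restriction on the length. Let $U=U(G)$ act on $G$ by the adjoint action. To $u_1\otimes\dots\otimes u_s\in U^{\otimes s}$ assign the multilinear map
$$(y_1,\dots,y_s)\mapsto(u_1y_1)\cdots(u_sy_s)\in\operatorname{End}M .$$
The kernel of this assignment is a right ideal $I_s$. By $(*)$, $I_c$ contains $(e^m)^{\otimes c}$ for all $e$, where $m=m(c)$.

Take $x_1,\dots,x_c\in G$, and let $\xi_{ij}$ denote $x_j$ in the $i$th factor of $\operatorname{Sym}(G)^{\otimes c}$. For all scalars $t_j$, the ideal $\operatorname{gr}I_c$ contains $\prod_i(\sum_jt_j\xi_{ij})^m$. Regard these as polynomials in the entries of a $c\times c$ matrix. Every common zero has a zero row. By the Nullstellensatz, $\prod_i\xi_{ii}^r\in\operatorname{gr}I_c$ for some $r$ independent of the $x_j$.

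Powers span $\operatorname{Sym}^rG$, so $\operatorname{gr}I_c$ contains $(\operatorname{Sym}^rG)^{\otimes c}$. By induction on the total degree, $U^{\otimes c}$ is spanned modulo $I_c$ by tensors having at least one factor of degree less than $r$.

Put $m'=m(c(c+r))$ and $Y=(\operatorname{ad}e)^{m'}G$, and let $\mathfrak k$ be the ideal generated by $Y$. By the preceding paragraph, a product of $c$ elements of $\mathfrak k$ acts as a sum of products of at most $c+r$ elements of $G$, each with a factor in $Y$. By $(*)$ we obtain $\mathfrak k^sM=0$ for $s=c^2$. Hence $I_s$ contains the two-sided ideal $J$ generated by all $(e^{m'})^{\otimes s}$.

We claim that $x_1\otimes\dots\otimes x_s$ is nilpotent modulo $J$, for all $x_i\in G$. Let $\mathfrak p\supset J$ be a prime ideal. Let $P_i(t)$ be $(\sum_j t_jx_j)^{m'}$ placed in the $i$th factor. Different tensor factors commute, so the product of the two-sided ideals generated by $P_1(t),\dots,P_s(t)$ lies in $J$. Thus for each $t\in K^s$ some $P_i(t)$ lies in $\mathfrak p$. Since $K^s$ is irreducible, one index $i$ works for all $t$. Taking for $t$ the $i$th unit vector gives $(x_1\otimes\dots\otimes x_s)^{m'}\in\mathfrak p$. An element of all prime ideals is nilpotent, which proves the claim.

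Applied to the free representation of $\mathcal P$, the claim gives an identity
$$\big((\operatorname{ad}x_1)^dy_1\big)\cdots\big((\operatorname{ad}x_s)^dy_s\big)=0 .$$
Let $G$ act faithfully, and let $\mathfrak t$ be the span of all $(\operatorname{ad}x)^dy$. By linearization $\mathfrak t$ is an ideal. It is nilpotent by the identity just obtained, and $G/\mathfrak t$ is nilpotent by Zelmanov's theorem. So $G$ is solvable of bounded length, and Lemma 5(b) applies. ∎

**Polynomial growth.** From now on $n$ denotes the number of variables. Let $V$ be the span of $x_1,\dots,x_n$. Let $I$ be the commutator ideal of the free associative algebra on $V$ modulo the identities of $\mathcal P$. By Lemma 12, $I$ is nilpotent, with index bounded independently of $n$.

Regard $V$ as an abelian Lie algebra. Substituting commutators for $y_1,\dots,y_s$ and $1$ for $v$ gives a surjection
$$Q_s(V)\otimes(\Lambda^2V)^{\otimes s}\longrightarrow I^s/I^{s+1}.$$
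By Lemma 1 and (F), $Q_s(V)$ is killed by a power $\mathfrak d^r$ of the ideal of $2\times2$ minors in $\operatorname{Sym}(V)^{\otimes(s+1)}$. The exponent $r$ that works for $\dim V=s+1$ works for all $V$, because the $GL(V)$-constituents of this ring have at most $s+1$ rows.

Modulo $\mathfrak d$, a multilinear monomial in given variables is determined by its degrees in the $s+1$ factors. Hence the multilinear part of $I^s/I^{s+1}$ is spanned by elements specified by $s$ commutators, fewer than $r$ minors, these degrees, and one of $s!$ generators. There are $O(n^{3s+2r})$ choices. Thus $\mathcal P$ has polynomial growth.

**The representations of the list.** The identities of $T$ and $E$ are those of the corresponding associative algebras. Their codimensions are $2^{n-1}(n-2)+2$ and $2^{n-1}$, see [GZ].

The polynomials $[x,y]^j$ and $[x,y]^jx$ are not identities of $H$, $B$ or $S_m$. They are highest weight vectors of weights $(j,j)$ and $(j+1,j)$. The corresponding simple modules of the symmetric groups have Catalan numbers as dimensions. So $\liminf c_n^{1/n}\ge2$ for every representation of the list. This completes the proof of (a) and (c).

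For (b) it remains to see that no member of the list lies in the variety generated by another. Each of the following sets of identities holds in the indicated member and in no other:
$$T:\ [x,y][z,w];\qquad E:\ [[x,y],z],\ [x,y]^2;$$
$$H:\ [[x,y],z],\ s_4;\qquad B:\ s_3 .$$
For the last one, note that $s_3(1,y,z)=[y,z]$. Also, $s_3$ evaluated on the standard basis of $\mathfrak{sl}_2$ is a Casimir element, acting on $S_m$ as $m^2-1$.

The latter fact shows that $S_m$ satisfies
$$8\,s_3(x,y,z)\,w=(m^2-1)\,s_3(\operatorname{ad}x,\operatorname{ad}y,\operatorname{ad}z)(w),$$
an identity of a type used by Razmyslov [R]. It fails in $S_{m'}$ for $m'\ne m$. Putting $x=w=1$ shows that it fails in $T$, $E$ and $H$.

Finally, the associative algebra generated by $t$ and $t\,d/dt$ maps onto triangular matrix algebras of every size. It therefore satisfies no polynomial identity, whereas the algebra of $m\times m$ matrices does. So $B$ does not lie in the variety generated by $S_m$. ∎

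## 4. Proof of Theorem 2

Write $L_x$ for left multiplication in a Leibniz algebra, so that $L_{xy}=[L_x,L_y]$. We use the criterion of [MC], stated here for left Leibniz algebras. *A variety has polynomial growth if and only if it satisfies an identity*
$$L_{x_1y_1}\cdots L_{x_Ny_N}(x_0y_0)=0$$
*and contains neither the variety of Lie algebras whose derived algebra has class at most two, nor the Leibniz variety defined by $L_{x_1y_1}L_{x_2y_2}z=0$.* The first excluded variety contains $T^+$, and the second contains $T^0$.

Let $\mathcal V$ contain none of the nine algebras, and let $\epsilon\in\{+,0\}$. Evaluate a multilinear identity of $\mathcal V$ in an algebra $(G,M)^\epsilon$, with one argument in $M$ and the others in $G$. The result is an associative polynomial applied to the module argument. Let $\mathcal P^\epsilon$ be the variety of representations defined by all these polynomials.

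If $\Pi=(G,M)\in\mathcal P^\epsilon$ is faithful, then $\Pi^\epsilon\in\mathcal V$. To see this, let $f$ be a multilinear identity of $\mathcal V$. It vanishes trivially if two arguments lie in $M$, and by definition if exactly one does. If all arguments lie in $G$, then the value of $f$ annihilates $M$, since $f\cdot z$ is also an identity. By faithfulness this value is zero.

It follows that $\mathcal P^+$ and $\mathcal P^0$ contain no representation from the list of Theorem 1. By Lemma 12 both satisfy (1), for some $N$.

Now let $A\in\mathcal V$, and let $Z$ be the ideal spanned by the squares. Then $ZA=0$, and $G=A/Z$ is a Lie algebra. Let $k[\tau]$ be the dual numbers. The algebra $(G,G)^+\cong G\otimes k[\tau]$ lies in $\mathcal V$. So does $(G,Z)^0\cong(A+\tau Z)/Z$, which is a subquotient of $A\otimes k[\tau]$. Thus $(G,G)\in\mathcal P^+$ and $(G,Z)\in\mathcal P^0$.

Consequently, a product of $N$ operators $L_{xy}$ maps $A$ into $Z$, and a product of $2N$ of them is zero. By the criterion above, $\mathcal V$ has polynomial growth.

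Conversely, the codimension $c_{n+1}$ of a Leibniz algebra is at least the codimension $c_n$ of its representation by left multiplications. For $\Pi^\epsilon$ this representation contains $\Pi$, and for $\mathfrak{sl}_2$ it is $S_3$. By Theorem 1, none of the nine algebras has polynomial growth.

It remains to show that none of them lies in the variety generated by another. The variety of $\mathfrak{sl}_2$ contains none of the other eight, by Theorem 1(b) applied to left multiplications. Those eight are solvable, so their varieties do not contain $\mathfrak{sl}_2$.

Let $\Pi=(G,M)$ be one of $T,E,H,B$, and put $\delta=(x_1x_2)(x_3x_4)$. Since $G$ is metabelian, the values of $\delta$ in $\Pi^\epsilon$ lie in $M$. Their span contains $G'GM$. Hence $\Pi^0$ satisfies $\delta z=0$, while $\Pi^+$ does not. As $\Pi^0$ is not a Lie algebra, neither of these two lies in the variety of the other.

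For every identity $w$ of $\Pi$, the algebra $\Pi^\epsilon$ satisfies $w(L_{z_1},\dots,L_{z_r})\delta=0$. In each of $E$, $H$ and $B$, the submodule $G'GM$ has the same identities as $M$. By Theorem 1(b), the variety of $\Pi^\epsilon$ therefore contains neither $\Xi^+$ nor $\Xi^0$ for $\Xi\in\{E,H,B\}$, $\Xi\ne\Pi$.

We finally exclude $T^+$ and $T^0$ when $\Pi\ne T$. The left multiplications of $E^0$ and $H^0$ satisfy $[[x,y],z]=0$, and those of $B^0$ satisfy $s_3=0$. Both identities fail in $T$.

For the Lie algebras $\Pi^+$ only $T^+$ has to be considered. The algebras $E^+$ and $H^+$ satisfy
$$\big[[[x_1,x_2],x_3],[[x_4,x_5],x_6]\big]=0,$$
and $T^+$ does not. The algebra $B^+$ has an abelian ideal of codimension two, so it satisfies
$$\sum_{\sigma\in\mathfrak S_4}\operatorname{sgn}(\sigma)\,\big[[x_{\sigma(1)},x_{\sigma(2)}],[z,[x_{\sigma(3)},x_{\sigma(4)}]]\big]=0 .$$
In $T^+$ this fails: take for $z$ the identity matrix, and for the $x_i$ the matrix units $e_{11},e_{22},e_{12}$ and the second basis vector of $k^2$. ∎
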